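\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\area}{\operatorname{area}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wM}{\widetilde M}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\let\ep\varepsilon

\begin{document}
\title{Optimal Dirac eigenvalue estimates on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a closed spin surface with Arf invariant $1$ and spin-cut-diameter $\delta(M)$. We show that every Dirac eigenvalue satisfies
\[
|\lambda|\ge\min\left\{\frac{\pi\,\delta(M)}{\area(M)},\ \frac{2\sqrt\pi}{\sqrt{\area(M)}}\right\}
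\]
if $M$ is a torus, and also if $M$ has arbitrary genus and $\delta(M)^2\ge\area(M)$. The bound is optimal for each genus and each value of $\delta(M)^2/\area(M)$ in these ranges. In every genus $g\ge2$ it fails if no restriction on this ratio is made. We also obtain a conformally invariant bound on tori. It shows that flat cylinders and Delaunay unduloids minimize the first eigenvalue in their spin-conformal classes.
\end{abstract}

\section{Introduction}

A lower bound for the Dirac spectrum of a surface of positive genus has to involve the spin structure, because some spin structures admit harmonic spinors for every metric. The sphere does not present this difficulty, and there the best estimate in terms of the area is known.

\begin{theorem}[B\"ar \cite{B}]\label{sphere}
For any Riemannian metric on $S^2$, all Dirac eigenvalues satisfy $\lambda^2\area(S^2)\ge4\pi$.
\end{theorem}

Ammann and B\"ar \cite{AB} treated closed surfaces $M$ of genus $g\ge1$ whose spin structure has Arf invariant $1$. They introduced the spin-cut-diameter $\delta=\delta(M)$, which we recall in Section~\ref{cuts}. Write $A=\area(M)$. By cutting $M$ open and pasting copies together to form a sphere, they deduced from Theorem~\ref{sphere} that
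\begin{align}
|\lambda|&\ge-\frac2{k\delta}+\sqrt{\frac\pi{kA}+\frac2{k^2\delta^2}}&&(g=1,\ k\in\mathbb N),\label{AB1}\\
|\lambda|&\ge\frac{2\sqrt\pi}{(2g+1)\sqrt A}-\frac1\delta&&(g\ge1).\label{AB2}
\end{align}
We know of no later improvement of these estimates in terms of $A$ and $\delta$. Another bound for tori, due to Ammann \cite{A1}, requires an integral norm of the curvature to be small.

Subsequent work has concentrated on the infimum of $\lambda^2A$ in a conformal class, first studied by Lott \cite{L}. Ammann \cite{A2} proved that it is attained by a possibly singular metric if it is less than $4\pi$, and he related the minimizers to surfaces of constant mean curvature. Martynyuk \cite{M} extended the existence theory to higher eigenvalues. For tori with a nontrivial spin structure, Ammann and Humbert \cite{AH} showed that the infimum tends to $4\pi$ at one end of the moduli space. Karpukhin, M\'etras and Polterovich \cite[Theorem~3.5]{KMP} showed that the flat metric is the minimizer whenever its value of $\lambda^2A$ is less than $2\pi$.

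In this paper we replace \eqref{AB1} and \eqref{AB2} by an optimal bound. For the torus the result is the following.

\medskip\noindent{\bf Theorem~\ref{torus}.}
{\em On a $2$-torus with any Riemannian metric and a spin structure of Arf invariant $1$, every Dirac eigenvalue satisfies}
\begin{equation}\label{main}
|\lambda|\ge\min\left\{\frac{\pi\delta}{A},\ \frac{2\sqrt\pi}{\sqrt A}\right\}.
\end{equation}

For comparison, the right hand side of \eqref{AB1} is at most $\frac{2-\sqrt2}4\approx0.146$ times the first term in \eqref{main}, and it is less than half of the second term. In higher genus the same inequality holds, with no loss depending on $g$.

\medskip\noindent{\bf Theorem~\ref{genus}.}
{\em Let $M$ be a closed surface of any genus $g\ge1$ with a Riemannian metric and a spin structure of Arf invariant $1$. If $\delta^2\ge A$, then every Dirac eigenvalue satisfies \eqref{main}.}
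\medskip

In particular, the inequality $\lambda^2A\ge4\pi$ of the sphere holds in every genus as soon as $\delta^2\ge4A/\pi$. For $g\ge2$ the bound \eqref{AB2} is positive only if $\delta^2>25A/(4\pi)$, so this covers all cases in which \eqref{AB2} gives information.

Both theorems are optimal. If the genus and a value $t=\delta^2/A$ in the stated range are prescribed, the infimum of $\lambda^2A$ is exactly $\min\{\pi^2t,4\pi\}$ (Proposition~\ref{sharp}). Hence the threshold $4/\pi$ is optimal in every genus, too.

One would like to drop the hypothesis $\delta^2\ge A$ from Theorem~\ref{genus}, but then the statement is false in every genus $g\ge2$ (Proposition~\ref{fail}). We do not determine the best bound for $g\ge2$ and $t<1$. For $t>1/2$ we give a positive one which is independent of the genus (Proposition~\ref{half}).

Our method also yields a conformal estimate. Let $\bK$ and $\bE$ be the complete elliptic integrals, and put
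\[
F(m)=\begin{cases}\pi^2m,&0<m\le1,\\
2\pi\bigl(2\bE(k)-(1-k^2)\bK(k)\bigr)\ \text{ where }\bK(k)=\pi m/2,&m>1.\end{cases}
\]

\noindent{\bf Theorem~\ref{conformal}.}
{\em Let a spin $2$-torus be conformal to a flat torus of area $m$ which has a simple closed geodesic of length $1$ along which the spin structure is nontrivial. Then all Dirac eigenvalues satisfy $\lambda^2A\ge F(m)$. On $\RR^2/(\ZZ\times m\ZZ)$, with the spin structure nontrivial along the first factor and trivial along the second, equality is attained in the conformal class for every $m>0$.}
\medskip

The minimizers given in the proof are flat for $m\le1$ and are periods of Delaunay unduloids for $m>1$. Among these rectangular classes, \cite{KMP} covers those with $m<2/\pi$. That paper also treats non-rectangular classes, for which we do not claim sharpness. Since $F(m)\to4\pi$ as $m\to\infty$, the theorem makes the lower bound of \cite{AH} quantitative.

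The paper is arranged as follows. Section~\ref{cuts} describes the passage from $M$ to a sphere, an idea we take from \cite{AB}. The new step is to replace Theorem~\ref{sphere} by a differential inequality. It is obtained in Section~\ref{gauss} by applying the isoperimetric inequality of $S^2$ to the Gauss map of an eigenspinor along level curves, in the spirit of the classical symmetrization arguments. Section~\ref{barriers} provides barriers for this inequality. The main theorems are proved in Sections~\ref{torussec} and~\ref{genussec}. Section~\ref{examples} contains the examples, and Section~\ref{noncompact} deals with complete surfaces of finite area. Two computations are deferred to the appendix.

\section{Spin-cuts and collars}\label{cuts}

Let $M$ be a closed connected oriented Riemannian spin surface of genus $g\ge1$. We recall some notions and facts from \cite[Sections~2 and~3]{AB}. The spin structure is \emph{nontrivial along} a simple closed curve if the tangent frame of the curve does not lift to a closed loop. This is the condition for the spin structure to extend over a disk glued in along the curve.

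\begin{definition}
A \emph{spin-cut} consists of disjoint simple closed curves $\gamma_1,\dots,\gamma_g$, linearly independent in homology, along which the spin structure is nontrivial. Let $\wM$ be the result of cutting $M$ along these curves, and let $\partial_j^\pm$ be the two boundary circles coming from $\gamma_j$. The \emph{cut-diameter} is the least distance in $\wM$ between two different boundary circles. Its supremum over all spin-cuts is the \emph{spin-cut-diameter} $\delta(M)$.
\end{definition}

Spin-cuts exist if and only if the Arf invariant is $1$, and $\wM$ is then a sphere with $2g$ disks removed.

Fix $0<d<\delta(M)$, a spin-cut with cut-diameter greater than $d$, and $\ep>0$. The open $d/2$-neighborhoods of the boundary circles of $\wM$ are disjoint. Those of $\partial_j^+$ and $\partial_j^-$ together form the \emph{collar} $C_j\subset M$. Define
\[
h_j:C_j\to(0,d),\qquad h_j=\tfrac d2\pm\operatorname{dist}(\cdot,\partial_j^\pm)\ \text{ on the neighborhood of }\partial_j^\pm .
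\]
Then $|dh_j|=1$ almost everywhere. The \emph{core} is $C_0=M\setminus\bigcup_{j\ge1}C_j$. Put
\[
\rho_j(s)=\operatorname{length}\{h_j=s\}+\ep,\qquad X_j=\int_0^d\rho_j\,ds,\qquad X_0=\area(C_0).
\]
By the coarea formula, $X_0+\dots+X_g=A+g\ep d$.

Glue finitely many copies of $\wM$ in the pattern of a tree, always identifying a circle $\partial_j^+$ with a circle $\partial_j^-$. Close the remaining boundary circles with disks, and extend the metric smoothly. We call the result $\Sigma$ a \emph{sphere built from $M$}. The pulled back spin structure extends to $\Sigma$, so spinors on $M$ lift to the complement of the disks. Each circle along which two copies were glued separates $\Sigma$ and lies in a copy of some $C_j$. The function $h_j$ on this copy extends by the constants $0$ and $d$ to a Lipschitz function on $\Sigma$.

Clifford multiplication is skew-adjoint. So if $D\psi=\lambda\psi$ and $\chi$ is a real Lipschitz function, then
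\begin{equation}\label{ims}
|D(\chi\psi)|^2=(\lambda^2\chi^2+|\nabla\chi|^2)\,|\psi|^2 .
\end{equation}

\section{The Gauss map of an eigenspinor}\label{gauss}

In this section $\Sigma$ is a $2$-sphere with an arbitrary Riemannian metric.

\begin{definition}
A bounded measurable function $V\ge0$ on $\Sigma$ is \emph{supercritical} if there is a nonzero spinor $\varphi$ of class $W^{1,2}$ which vanishes almost everywhere on $\{V=0\}$ and satisfies
\[
Q_V(\varphi):=\int_{\{V>0\}}\Bigl(\frac{|D\varphi|^2}V-V|\varphi|^2\Bigr)\le0 .
\]
\end{definition}

Let $L:\RR\to[0,2\pi]$ be the $4\pi$-periodic function with $L(a)=\sqrt{a(4\pi-a)}$ on $[0,4\pi]$. It is an increasing concave function of $\operatorname{dist}(a,4\pi\ZZ)$ which vanishes at $0$, so it is even and subadditive. The isoperimetric inequality says that a set of area $a$ in the unit sphere has perimeter at least $L(a)$.

\begin{proposition}\label{key}
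If $V$ is supercritical, there is $J\in L^1(\Sigma)$ with $J\le V^2$ and $\int_\Sigma J\ge4\pi$ such that, for every Lipschitz function $h$ on $\Sigma$ and almost every $s$,
\begin{equation}\label{iso}
L\Bigl(\int_{\{h<s\}}J\Bigr)\le\int_{\{h=s\}}\bigl(V+\sqrt{V^2-J}\,\bigr).
\end{equation}
\end{proposition}

The formulas in part (b) of the proof are known for smooth potentials, see \cite{FLPP} and \cite[Section~2]{KMP}.

\begin{proof}
(a) By Theorem~\ref{sphere}, $D$ is invertible. The operator $V^{1/2}D^{-1}V^{1/2}$ is compact and self-adjoint on $L^2$. It maps $V^{-1/2}D\varphi$, extended by zero, to $V^{1/2}\varphi$. Hence it has an eigenvector $\eta$ with eigenvalue $\mu$, $|\mu|\ge1$. The spinor $\psi=D^{-1}V^{1/2}\eta\ne0$ solves
\[
D\psi=U\psi,\qquad U=V/\mu,\qquad |U|\le V .
\]
By elliptic regularity $\psi\in W^{1,p}$ for all $p<\infty$.

(b) The spinor bundle is $S\oplus\bar S$, where $S$ is the holomorphic square root of the canonical bundle; it has degree $-1$. Conjugating the second component turns $\psi$ into a section $f=(f_1,f_2)$ of $S\otimes\CC^2$. In a coordinate $z$ in which the metric is $e^{2\omega}|dz|^2$, and in the frame $\sqrt{dz}$, the equation reads
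\begin{equation}\label{local}
\partial_{\bar z}f=\tfrac12Ue^\omega\,(-\bar f_2,\bar f_1).
\end{equation}
We use Carleman's similarity principle, as in \cite{FHS}. By \eqref{local}, $\partial_{\bar z}f=\mathcal Af$ for a bounded measurable complex matrix $\mathcal A$. On a small disk, $\partial_{\bar z}\Phi=\mathcal A\Phi$ has an invertible matrix solution of class $W^{1,p}$, $p>2$, and $\Phi^{-1}f$ is holomorphic. So $f$ has finitely many zeros. Near each of them it is a positive power of a local coordinate times a nowhere vanishing $W^{1,p}$ map.

Therefore the \emph{Gauss map} $\nu=[f_1:f_2]:\Sigma\to\CC P^1$ is continuous and of class $W^{1,p}$. Regard $f$ as a homomorphism $S^{-1}\to\nu^*\mathcal O(-1)$. Its zeros have positive index, so $-\deg\nu\ge\deg S^{-1}=1$.

Give $\CC P^1$ the metric of the unit sphere. Then $|d\nu(X)|=2|(Xf)^\perp|/|f|$, where $\perp$ denotes the component orthogonal to $\CC f$. The right hand side of \eqref{local} is orthogonal to $\CC f$. Hence the antilinear part of $d\nu$ has operator norm $|U|$. Let $B$ be the operator norm of the complex linear part, and put
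\[
J:=-\operatorname{Jac}\nu=U^2-B^2 .
\]
Then $J\le V^2$ and $\int J=-4\pi\deg\nu\ge4\pi$. The operator norm of $d\nu$ is $\|d\nu\|=|U|+B\le V+\sqrt{V^2-J}$.

(c) It remains to show that $L(\int_{\{h<s\}}\operatorname{Jac}\nu)\le\int_{\{h=s\}}\|d\nu\|$ for almost every $s$. We may assume that $\nu$ is smooth. Indeed, approximate $\nu$ in $W^{1,2}$ by smooth maps to $\CC P^1$. The left hand sides converge, and by the coarea formula the right hand sides converge for almost every $s$ along a subsequence.

For almost every $s$ the level $\{h=s\}$ has finite length, and $\Omega=\{h<s\}$ has finite perimeter. Let $b(y)\in\ZZ$ be the signed number of preimages of $y$ in $\Omega$. For every $1$-form $\zeta$ on $\CC P^1$ with $|\zeta|\le1$, the area formula and Stokes' theorem give
\[
\int_{\CC P^1}b\,d\zeta=\int_\Omega\nu^*d\zeta\le\int_{\{h=s\}}\|d\nu\| .
\]
So the total variation of $b$ is at most the last integral. By the coarea formula for functions of bounded variation \cite{AFP}, the isoperimetric inequality and subadditivity, this total variation equals
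\[
\sum_{i\in\ZZ}\operatorname{Per}\{b\ge i\}\ge\sum_{i\in\ZZ}L(\area\{b\ge i\})\ge L\Bigl(\int b\Bigr)=L\Bigl(\int_\Omega\operatorname{Jac}\nu\Bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{ode}
Let $V,J,h$ be as above, and let $|dh|=1$ almost everywhere on $h^{-1}(I)$ for an open interval $I$. Let $\rho>0$ and $u\ge0$ be functions on $I$ with
\[
\operatorname{length}\{h=s\}\le\rho(s),\qquad\rho(s)\int_{\{h=s\}}V^2\le u(s)^2 .
\]
Then $a(s)=\int_{\{h<s\}}J$ is absolutely continuous on $I$, and almost everywhere
\begin{equation}\label{star}
\rho\,a'\le u^2-\bigl(L(a)-u\bigr)_+^2 .
\end{equation}
Inequality \eqref{star} implies, for all $\tau\in(0,1]$,
\begin{align}
\tau^2\rho\,a'&\le u^2-2\tau(1-\tau)\,u\,L(a),\label{star1}\\
\tau\rho\,a'&\le u^2-\tau(1-\tau)\,L(a)^2.\label{star2}
\end{align}
\end{corollary}

\begin{proof}
The coarea formula gives $a'(s)=\int_{\{h=s\}}J$. By \eqref{iso} and the Cauchy--Schwarz inequality, $L(a)\le u+\sqrt{u^2-\rho a'}$. This proves \eqref{star}.

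For $\kappa\ge0$ we have $(L-u)_+^2\ge2\kappa(L-u)-\kappa^2$, hence $\rho a'\le(u+\kappa)^2-2\kappa L$. The choice $\kappa=(1/\tau-1)u$ gives \eqref{star1}. The choice $\kappa=(1-\tau)L$, together with $(u+\kappa)^2\le u^2/\tau+(1-\tau)L^2$, gives \eqref{star2}.
\end{proof}

We always extend such functions $a$ to the endpoints of $I$ by continuity.

\section{Barriers}\label{barriers}

For $0<c<\pi$ put
\[
\alpha=\alpha(c)=2\pi-2\sqrt{\pi^2-c^2},\qquad\alpha^*=4\pi-\alpha .
\]
Then $L\ge2c$ on $[\alpha,\alpha^*]$, with equality at the endpoints.

\begin{lemma}\label{comp}
Let $\xi>0$ be continuous on $[\alpha,\alpha^*]$. Put $G(a)=\int_\alpha^a\xi$ on this interval and $G(a)=0$ for $a\le\alpha$. Let $a$ and $\beta\ge0$ be absolutely continuous on $[p,q]$. Suppose that $a(p)<\alpha^*$, that $G(a(p))\le\beta(p)$, that $\beta<G(\alpha^*)$ on $(p,q]$, and that
\[
\xi(a)\,a'\le\beta'\quad\text{almost everywhere on }\{\alpha<a<\alpha^*\}.
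\]
Then $a<\alpha^*$ and $G(a)\le\beta$ on $[p,q]$.
\end{lemma}

\begin{proof}
Let $t>p$, and suppose $a<\alpha^*$ on $[p,t)$. If $a(t)\le\alpha$, then $G(a(t))=0\le\beta(t)$. Otherwise let $t'$ be the last point of $[p,t]$ with $a\le\alpha$, or $t'=p$ if there is none. Then
\[
G(a(t))\le G(a(t'))+\beta(t)-\beta(t')\le\beta(t)<G(\alpha^*).
\]
In particular, $a$ cannot reach $\alpha^*$.
\end{proof}

For $n\in\{1,2\}$ we define on $[\alpha,\alpha^*]$
\[
w=\sqrt{1-(2c/L)^n},\qquad\tau_\pm=\frac{1\pm w}2,\qquad\xi_\pm=\tau_\pm^{2/n}.
\]
Let $G_\pm$ be the functions which Lemma~\ref{comp} associates with $\xi_\pm$. We have
\begin{equation}\label{calib}
4\tau_\pm(1-\tau_\pm)\Bigl(\frac L2\Bigr)^n=c^n,\qquad I_n(c):=G_+(\alpha^*)-G_-(\alpha^*)=\int_\alpha^{\alpha^*}w\,da .
\end{equation}

\begin{proposition}\label{periodic}
Let $r\ge0$ be locally integrable, and let $\sigma$ be measurable with values in $\{0,1\}$. Suppose that both are $T$-periodic, and put $W=\int_0^Tr$ and $\ell=\int_0^T\sigma>0$. Let $a$ be absolutely continuous on $[t_0,t_1]$, with $a(t_0)\le0$ and $a(t_1)\ge4\pi$. Suppose that almost everywhere
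\begin{equation}\label{per}
\tau^{2/n}a'\le r-4\tau(1-\tau)\,\sigma\,(L(a)/2)^n\qquad\text{for all }\tau\in(0,1].
\end{equation}
Then $W\ge\pi\min\{\ell,4\}$ if $n=1$, and $W\ge F(\ell)$ if $n=2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{A1} it suffices to show that
\[
W\ge W_0:=\inf_{0<c<\pi}\bigl(c^n\ell+I_n(c)\bigr).
\]
Suppose $W<W_0$. After adding a small constant to $r$ we may assume $\inf r>0$. Since $W_0\le\pi^n\ell$, the number $c_1=(W/\ell)^{1/n}$ is less than $\pi$. For $0<c\le c_1$ put
\[
P(t)=\int_0^t(r-c^n\sigma),\qquad\Delta(c)=\max_{p\le q}\bigl(P(p)-P(q)\bigr).
\]
We have $P(t+T)-P(t)=W-c^n\ell\ge0$. So the maximum may be taken over $0\le p\le T$, $p\le q\le p+T$, and $\Delta$ is continuous. By \eqref{calib} and \eqref{per},
\[
\xi_\pm(a)\,a'\le P'\quad\text{on }\{\alpha<a<\alpha^*\}.
\]
For small $c$ we have $\Delta(c)=0<G_-(\alpha^*)$. Hence one of the following cases occurs.

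(a) \emph{$\Delta(c)<G_-(\alpha^*)$ for $c=c_1$.} Then $P$ is periodic. Lemma~\ref{comp}, with $G_-$ and $\beta=P-\min P$, gives $a<\alpha^*$ on $[t_0,t_1]$. This is a contradiction.

(b) \emph{$\Delta(c)=G_-(\alpha^*)$ for some $c\le c_1$.} Choose $p<q<p+T$ with $P(p)-P(q)=\Delta(c)$ and $P<P(p)$ on $(p,q]$. By maximality, $P\ge P(q)$ on $[p,\infty)$ and $P\le P(p+T)$ on $(-\infty,q+T]$. So $\beta=P-P(q)$ satisfies
\[
\beta(p)=G_-(\alpha^*),\qquad\beta(q)=0,\qquad0\le\beta<G_-(\alpha^*)\ \text{ on }(p,q].
\]
On $[q,p+T]$ it satisfies
\[
0\le\beta\le\Delta(c)+W-c^n\ell<G_-(\alpha^*)+I_n(c)=G_+(\alpha^*).
\]
Apply Lemma~\ref{comp} with $G_-$ on $[p,q]$. It shows that $a(p)<\alpha^*$ implies $a(q)\le\alpha$. Then apply it with $G_+$ on $[q,p+T]$. It shows that $a(q)\le\alpha$ implies $a(p+T)<\alpha^*$. In both steps $a$ stays below $\alpha^*$.

The same holds on all translates of these intervals by multiples of $T$. We may start at $t_0$ in either kind of interval, since $G_\pm(a(t_0))=0$. By induction $a<\alpha^*$ on $[t_0,t_1]$, again a contradiction.
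\end{proof}

\section{Optimal estimates for the 2-torus}\label{torussec}

\begin{theorem}\label{torus}
On a $2$-torus with any Riemannian metric and a spin structure of Arf invariant $1$, every Dirac eigenvalue satisfies \eqref{main}.
\end{theorem}

\begin{proof}
Suppose that $D\psi=\lambda\psi$, $\psi\ne0$, and that \eqref{main} fails. Scale the metric so that the right hand side of \eqref{main} equals $1$. Then
\begin{equation}\label{scale}
|\lambda|<1,\qquad A=\pi\min\{\delta,4\}.
\end{equation}
After shrinking the metric slightly, we still have $|\lambda|<1$, and now $A<\pi\min\{\delta,4\}$. Choose $d<\delta$ with $d\le4$ and $A<\pi d$. Form the collar as in Section~\ref{cuts}, with $\ep$ so small that $X_0+X_1<\pi d$.

Build a sphere $\Sigma$ from copies $\wM_0,\dots,\wM_{N+1}$ by gluing $\partial_1^-\subset\wM_i$ to $\partial_1^+\subset\wM_{i+1}$. Let $C^i$, $0\le i\le N$, be the copy of $C_1$ around this circle. Put $V=1$ on $C^0,\dots,C^N$ and on the cores of $\wM_1,\dots,\wM_N$, and $V=0$ elsewhere. Let $\chi=h_1/d$ on $C^0$, let $\chi=1-h_1/d$ on $C^N$, and let $\chi=V$ elsewhere. By \eqref{ims},
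\[
Q_V(\chi\psi)\le-(N-1)(1-\lambda^2)\|\psi\|^2_{L^2(M)}+\text{const},
\]
where the constant does not depend on $N$. So $V$ is supercritical for large $N$. Let $J$ be given by Proposition~\ref{key}.

Let $h$ be the Lipschitz function on $\Sigma$ which equals $h_1+i\,d$ on $C^i$ and is locally constant off these collars. Put $a(s)=\int_{\{h<s\}}J$. Since $J\le0$ where $V=0$, the function $a$ starts at $s=0$ with a value $\le0$ and arrives at $s=(N+1)d$ with a value $\ge4\pi$. On $(i\,d,(i+1)d)$ we apply \eqref{star1} with $u=\rho=\rho_1(s-i\,d)$ and obtain
\[
\tau^2a'\le\rho_1(s-i\,d)-2\tau(1-\tau)L(a).
\]
At $s=i\,d$, $1\le i\le N$, the function $a$ jumps by $\int_{\{h=i\,d\}}J\le X_0$.

Insert an interval of length $1$ at each of these jumps, and interpolate $a$ linearly on it. Put $(r,\sigma)=(X_0,0)$ on the inserted intervals and $(r,\sigma)=(\rho_1,1)$ on the original ones. Then \eqref{per} holds with $n=1$, $T=d+1$, $\ell=d$ and $W=X_0+X_1$. Proposition~\ref{periodic} gives $X_0+X_1\ge\pi d$, a contradiction.
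\end{proof}

If we use the geodesics of the flat metric in place of the level curves of a distance function, we obtain the conformal estimate.

\begin{theorem}\label{conformal}
Let a spin $2$-torus be conformal to a flat torus of area $m$ which has a simple closed geodesic of length $1$ along which the spin structure is nontrivial. Then all Dirac eigenvalues satisfy $\lambda^2A\ge F(m)$. On $\RR^2/(\ZZ\times m\ZZ)$, with the spin structure nontrivial along the first factor and trivial along the second, equality is attained in the conformal class for every $m>0$.
\end{theorem}

\begin{proof}
Write the metric as $e^{2\omega}$ times the flat one. From now on we use the flat metric. By conformal covariance, see \eqref{local}, there is $\psi\neq0$ with $D\psi=\lambda e^\omega\psi$. Lift $\psi$ and $\omega$ to the covering cylinder $\RR/\ZZ\times\RR$ on which the given geodesic closes up. Use coordinates $(x,y)$, and cap off the part $0\le y\le Nm$ to obtain a sphere.

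Fix $\Lambda>|\lambda|$. Put $V=\Lambda e^\omega$ on the cylindrical part and $V=0$ on the caps. Let $\chi(y)$ be $1$ on $[m,(N-1)m]$ and decrease linearly to $0$ at both ends. As in \eqref{ims},
\[
Q_V(\chi\psi)\le-(N-2)\Bigl(\Lambda-\frac{\lambda^2}\Lambda\Bigr)\int_{T^2}e^\omega|\psi|^2+\text{const}.
\]
So $V$ is supercritical for large $N$. Apply Corollary~\ref{ode} with $h=y$, $\rho=1$ and $u^2=\int_0^1V^2dx$. The function $u$ has period $m$. By \eqref{star2}, inequality \eqref{per} holds with $n=2$, $r=u^2$, $\sigma=1$, $\ell=m$ and $W=\Lambda^2A$. Hence $\Lambda^2A\ge F(m)$, and we let $\Lambda$ tend to $|\lambda|$.

For the equality statement, let $k=0$ if $m\le1$ and $\bK(k)=\pi m/2$ otherwise. Using Jacobi functions of modulus $k$, define $U>0$ and $\phi\in(0,\pi)$ by
\[
U=\pi(\operatorname{dn}2\pi y+k\operatorname{cn}2\pi y),\qquad\cos\phi=k\operatorname{sn}2\pi y .
\]
Both have period $m$. They satisfy $\phi'/2=\pi\sin\phi-U$ and $U'/U=-2\pi\cos\phi$. It follows that
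\[
f=\sqrt U\,\bigl(e^{i\pi x}\cos\tfrac\phi2,\ i\,e^{-i\pi x}\sin\tfrac\phi2\bigr)
\]
solves $\partial_{\bar z}f=\frac12U(-\bar f_2,\bar f_1)$, where $z=x+iy$. It is antiperiodic in $x$ and periodic in $y$. So the metric $U^2(dx^2+dy^2)$ has the eigenvalue $1$. Its area is $\int_0^mU^2dy=F(m)$.
\end{proof}

\section{Surfaces of higher genus}\label{genussec}

\begin{theorem}\label{genus}
Let $M$ be a closed surface of any genus $g\ge1$ with a Riemannian metric and a spin structure of Arf invariant $1$. If $\delta^2\ge A$, then every Dirac eigenvalue satisfies \eqref{main}.
\end{theorem}

We shall unroll the collar of largest area as in the proof of Theorem~\ref{torus}. In every other collar we split the eigenspinor into two parts. This produces two copies of the collar and increases the potential. The next lemma shows that the splitting can be chosen so that the two copies together contribute no more to $\int J$ than the area of one.

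\begin{lemma}\label{cutlemma}
Let $3.14\le d\le4$. Let $\rho\in L^1(0,d)$ satisfy $\inf\rho>0$ and $X:=\int_0^d\rho\le\pi d/2$. Then there are points $p<q$ in $[0,d]$, a Lipschitz function $\theta$ with $\theta=0$ on $[0,p]$ and $\theta=\pi/2$ on $[q,d]$, and a bounded measurable function $v\ge\sqrt{1+\theta'^2}$ with the following property.

Let $a_1$ and $a_2$ be absolutely continuous on $[p,d]$ and $[0,q]$ respectively, with $a_1(p)\le0$ and $a_2(q)\le0$. Suppose that, with $u=v\rho$,
\[
\rho\,a_1'\le u^2-(L(a_1)-u)_+^2,\qquad-\rho\,a_2'\le u^2-(L(a_2)-u)_+^2 .
\]
Then $a_1(d)+a_2(0)\le X$.
\end{lemma}

\begin{proof}
(a) \emph{Construction.} For $c>0$ put
\[
P(s)=\int_0^s(\rho-c),\qquad\Delta=\max_{0\le p\le q\le d}\bigl(P(p)-P(q)\bigr).
\]
The quotient $\Delta/c$ is continuous in $c$, vanishes for small $c$, and is at least $d-X/c$. So we can fix $c$ with $\Delta=0.48\,c$, and then $c\le X/(d-0.48)$. Let $p<q$ realize the maximum. Then $P\le P(p)$ on $[0,q]$ and $P\ge P(q)$ on $[p,d]$.

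For $s\in[p,q]$ let $\underline P(s)=\min_{[p,s]}P$, and put $Z=\{s\in[p,q]:\underline P'(s)<0\}$. Almost everywhere on $Z$ we have $\underline P'=\rho-c$. Hence $\int_Z(c-\rho)=\Delta$. Define $v=c/\rho$ on $Z$ and $v=1$ elsewhere. For $0<x<1$,
\[
\frac{(1-x)^2}{x^{-2}-1}=\frac{x^2(1-x)}{1+x}\le\frac{x^{3/2}(1-x)}2\le\frac{(3/5)^{3/2}}5<0.305^2 .
\]
Taking $x=\rho/c$ we get $\int_Z\sqrt{v^2-1}\ge0.48/0.305>\pi/2$. So we can let $\theta'$ be $\sqrt{v^2-1}$ times a suitable constant in $(0,1)$.

(b) \emph{Barriers.} By Lemma~\ref{A2} with $e=X/2$, we have $c<0.6\pi$. We use $G_+$ and $\xi_+$ for this $c$ and $n=1$. Put $R(s)=\int_{[0,s]\setminus Z}(\rho-c)$. Then
\[
R=P\ \text{on }[0,p],\qquad R=P-\underline P+P(p)\ \text{on }[p,q],\qquad R=P+\Delta\ \text{on }[q,d].
\]
Therefore
\[
\beta_1:=R-P(p)\ge0\ \text{ on }[p,d],\qquad\beta_2:=P(p)+\Delta-R\ge0\ \text{ on }[0,q].
\]
Moreover,
\[
Y:=\beta_1(d)+\beta_2(0)=P(d)+2\Delta=X-c\,(d-0.96).
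\]
The function $G_+$ is convex on $(-\infty,2\pi]$ and vanishes at $0$, and $X\le2\pi$. Together with Lemma~\ref{A2} this gives
\begin{equation}\label{Y}
Y\le2G_+(X/2)\le G_+(X)\le G_+(2\pi).
\end{equation}
Since $R-P$ is nondecreasing, $R$ drops by at most $\Delta$ on any interval. Hence $\beta_1,\beta_2\le Y+\Delta$. Since $\xi_+\ge1/4$, we also have $G_+(2\pi)\ge(2\pi-\alpha)/4>0.4\pi>\Delta$. It follows that
\[
\beta_1,\beta_2<2G_+(2\pi)=G_+(\alpha^*).
\]

(c) \emph{Conclusion.} Consider points where $\alpha<a_1<\alpha^*$. Off $Z$ we have $u=\rho$, so \eqref{star1} and \eqref{calib} give $\xi_+(a_1)a_1'\le\rho-c=\beta_1'$. On $Z$ we have $u=c$ and $L(a_1)\ge2c$, so $a_1'\le0=\beta_1'$. By Lemma~\ref{comp}, $a_1(d)<\alpha^*$ and $G_+(a_1(d))\le\beta_1(d)$. The same argument with the direction reversed gives $a_2(0)<\alpha^*$ and $G_+(a_2(0))\le\beta_2(0)$.

By \eqref{Y}, both $a_1(d)$ and $a_2(0)$ are at most $2\pi$. Convexity now yields
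\[
G_+\Bigl(\frac{a_1(d)+a_2(0)}2\Bigr)\le\frac Y2\le G_+\Bigl(\frac X2\Bigr).
\]
By Lemma~\ref{A2}, $X/2>\alpha$, and $G_+$ is strictly increasing beyond $\alpha$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
Suppose that \eqref{main} fails for an eigenspinor $\psi$, and normalize as in \eqref{scale}. The hypothesis $\delta^2\ge A$ then gives $\delta\ge\pi$. After shrinking the metric slightly, we can choose $d<\delta$ and $\ep>0$ such that
\[
|\lambda|<1,\qquad3.14\le d\le4,\qquad X_0+X_1+\dots+X_g<\pi d .
\]
Number the collars so that $X_1\ge X_j$ for $j\ge2$. Then $X_j<\pi d/2$ for $j\ge2$. Let $p_j,q_j,\theta_j,v_j$ be given by Lemma~\ref{cutlemma} for $\rho_j$.

Glue $\wM_0,\dots,\wM_{N+1}$ in a row along $\partial_1^\pm$ as in the proof of Theorem~\ref{torus}. For $1\le i\le N$ and $j\ge2$, attach one more copy of $\wM$ to each of the circles $\partial_j^\pm\subset\wM_i$. Close up to obtain a sphere $\Sigma$. Let $C_{ij}^\pm$ be the copies of $C_j$ around the new gluing circles. The collar $C_{ij}^+$ meets the core of $\wM_i$ at the level $h_j=d$, and $C_{ij}^-$ meets it at the level $h_j=0$.

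On $C^0,\dots,C^N$ and on the cores of $\wM_1,\dots,\wM_N$, define $\chi$ and $V$ as before. In addition put
\begin{align*}
\chi&=\sin\theta_j(h_j),&V&=v_j(h_j)&&\text{on }C_{ij}^+\cap\{h_j>p_j\},\\
\chi&=\cos\theta_j(h_j),&V&=v_j(h_j)&&\text{on }C_{ij}^-\cap\{h_j<q_j\},
\end{align*}
and $\chi=V=0$ elsewhere. The function $\chi$ is Lipschitz. By \eqref{ims}, the pair $C_{ij}^\pm$ contributes to $Q_V(\chi\psi)$ the amount
\[
\int_{C_j}\Bigl(\frac{\lambda^2+\theta_j'^2}{v_j}-v_j\Bigr)|\psi|^2\le\int_{C_j}\frac{\lambda^2-1}{v_j}\,|\psi|^2\le0 .
\]
So again $Q_V(\chi\psi)\le-\eta N+\text{const}$ for some $\eta>0$, and $V$ is supercritical for large $N$. Let $J$ be given by Proposition~\ref{key}.

Let $\Omega_{ij}^\pm$ be the union of $C_{ij}^\pm$ with the part of $\Sigma$ which it separates from the core of $\wM_i$. Extend $h_j$ from $C_{ij}^+$ to $\Sigma$ and put $a_1(s)=\int_{\{h_j<s\}}J$. Likewise extend $h_j$ from $C_{ij}^-$ and put $a_2(s)=\int_{\{h_j>s\}}J$. Since $J\le0$ where $V=0$, we have $a_1(p_j)\le0$ and $a_2(q_j)\le0$. By Corollary~\ref{ode}, applied to $h_j$ and to $-h_j$, the hypotheses of Lemma~\ref{cutlemma} hold. Thus
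\[
\int_{\Omega_{ij}^+}J+\int_{\Omega_{ij}^-}J=a_1(d)+a_2(0)\le X_j .
\]

Now define $h$ and $a$ as in the proof of Theorem~\ref{torus}. The level $\{h=i\,d\}$ consists of the core of $\wM_i$ and the sets $\Omega_{ij}^\pm$. So the jumps of $a$ are at most $X_0+X_2+\dots+X_g$. Take this number as the value of $r$ on the inserted intervals. Proposition~\ref{periodic} gives $X_0+\dots+X_g\ge\pi d$, a contradiction.
\end{proof}

A cruder splitting gives a positive bound in a larger range.

\begin{proposition}\label{half}
In any genus $g\ge1$, if the Arf invariant is $1$ and $\delta^2>A/2$, then every Dirac eigenvalue satisfies
\[
\lambda^2A\ge\pi\sqrt{1-\frac{A^2}{4\delta^4}}\,.
\]
\end{proposition}

\begin{proof}
Let $\Lambda>|\lambda|$. Choose $d<\delta$ and $\ep$ so that $A'=X_0+\dots+X_g$ satisfies $c:=\pi A'/(2d^2)<\pi$. Let $\theta_j(0)=0$ and $\theta_j'=c_j/\rho_j$, where $c_j$ is determined by $\theta_j(d)=\pi/2$. Since $\int_0^d\rho_j^{-1}\ge d^2/X_j$, we have $\sum c_j\le c$. The function $\alpha(\cdot)$ is convex and vanishes at $0$, so $\sum\alpha(c_j)\le\alpha(c)$.

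Build a sphere from one copy of $\wM$ and a further copy at each of its boundary circles. Put $\chi=1$ and $V=\Lambda$ on the central core. On the two copies of $C_j$ put $\chi=\sin\theta_j$ and $\chi=\cos\theta_j$ as above, and $V^2=\Lambda^2+\theta_j'^2$. Put $\chi=V=0$ elsewhere. By \eqref{ims}, $V$ is supercritical.

Suppose that $4\Lambda^2A'+2\alpha(c)<4\pi$. Sweep out a copy of $C_j$ towards the central core, and apply \eqref{star2} with $\tau=1/2$ and $u^2=\Lambda^2\rho_j^2+c_j^2$. It gives $a'\le2\Lambda^2\rho_j$ wherever $L(a)\ge2c_j$. By Lemma~\ref{comp} with $\xi=1$, the final value of $a$ is at most $\alpha(c_j)+2\Lambda^2X_j$. Adding the $2g$ contributions and that of the core, we get $\int J\le4\Lambda^2A'+2\alpha(c)<4\pi$, which is impossible.

Hence $\Lambda^2A'\ge\sqrt{\pi^2-c^2}$. Now let $\Lambda\to|\lambda|$, $d\to\delta$ and $\ep\to0$.
\end{proof}

\section{Examples}\label{examples}

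We first show that Theorems~\ref{torus} and~\ref{genus} cannot be improved for any value of $\delta^2/A$ to which they apply.

\begin{proposition}\label{sharp}
For all $g\ge1$, $t>0$ and $\ep>0$ there is a closed spin surface of genus $g$ and Arf invariant $1$ which has $\delta^2/A=t$ and an eigenvalue with $\lambda^2A\le\min\{\pi^2t,4\pi\}+\ep$.
\end{proposition}

\begin{proof}
A loop which has nonzero intersection number with a curve of a spin-cut contains an arc joining two different boundary circles of $\wM$. So its length is at least the cut-diameter.

Consider the flat torus $\RR^2/(\ZZ\times t\ZZ)$ with the spin structure of Theorem~\ref{conformal}. A horizontal circle is a spin-cut with cut-diameter $t$, and a vertical circle has nonzero intersection number with every spin-cut. Hence $\delta=A=t$. The smallest positive eigenvalue is $\pi$. This settles the case $g=1$, $t\le4/\pi$.

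In the remaining cases we start with a surface $M_0$ of genus $g_0<g$. If $t>4/\pi$, it is the round sphere. Otherwise it is the flat torus above, with a parameter slightly larger than $t$. Multiply a first eigenspinor by a logarithmic cut-off function. This gives a spinor $\varphi$ which vanishes on a small disk $\Omega$ and whose Rayleigh quotient $\|D\varphi\|^2/\|\varphi\|^2$ has changed arbitrarily little. On the torus we take $\Omega$ disjoint from the horizontal spin-cut.

Remove $2(g-g_0)$ points from $\Omega$, and enlarge the metric near them so that they become thin cylindrical ends. Truncate the ends at length $\ell$ and glue them in pairs. For fixed $\ell$, the added area can be made arbitrarily small. The spin structure extends to the new surface. The gluing circles, together with the horizontal circle if $g_0=1$, form a spin-cut. Its cut-diameter is at least $\ell$ if $g_0=0$, and at least $\min\{\ell,\delta(M_0)\}$ if $g_0=1$. So we can arrange that $\delta^2/A>t$, while $\varphi$ shows that there is an eigenvalue with $\lambda^2A\le\min\{\pi^2t,4\pi\}+\ep$.

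The part of the surface which replaces $\Omega$ contains two loops with intersection number $1$. The curves of a spin-cut span a Lagrangian subspace of the real homology, so they cannot all have intersection number zero with both loops. Shrink the metric continuously near these two loops. This does not affect $\varphi$ and does not increase the area. The ratio $\delta^2/A$ varies continuously and tends to $0$, so at some stage it equals $t$.
\end{proof}

Next we show that Theorem~\ref{genus} needs a hypothesis on $\delta^2/A$.

\begin{proposition}\label{fail}
For every $g\ge2$ there are closed spin surfaces $M_\ell$, $\ell\ge1$, of genus $g$ and Arf invariant $1$, and a constant $C$, such that $\delta^2/A\ge1/(C\ell)$ and some eigenvalue satisfies $\lambda^2A\le C\ell e^{-2\pi\ell}$. In particular, \eqref{main} fails for large $\ell$.
\end{proposition}

\begin{proof}
Take a flat torus with the trivial spin structure, which has Arf invariant $-1$ and carries a parallel spinor. Take also a surface of genus $g-1$ with Arf invariant $-1$. Puncture both, and change the metrics conformally so that the punctures become cylindrical ends of circumference $1$. Join the two ends to form a neck of length $\ell$. The resulting surface $M_\ell$ has Arf invariant $1$, since this invariant is multiplicative.

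Its area is $\ell+\text{const}$. Compressing the neck gives a spin structure preserving diffeomorphism $M_\ell\to M_1$ which does not increase lengths. So $\delta(M_\ell)\ge\delta(M_1)>0$.

By conformal covariance, the parallel spinor becomes a harmonic spinor on the torus part and the neck. Its norm at distance $s$ along the neck is $\text{const}\cdot e^{-\pi s}$. Cutting it off on $\ell-1\le s\le\ell$ gives a spinor with Rayleigh quotient $O(e^{-2\pi\ell})$.
\end{proof}

\section{Complete surfaces of finite area}\label{noncompact}

The estimates extend to punctured surfaces by the argument of \cite[Section~8]{AB}. Let $M$ be a closed surface $\overline M$ of genus $g\ge1$ with finitely many points removed. Suppose that $M$ carries a complete metric of finite area $A$, and that its spin structure is the restriction of one on $\overline M$ with Arf invariant $1$. Define $\delta$ using spin-cuts contained in $M$. Let $\lambda_*$ be the infimum of $\|D\varphi\|/\|\varphi\|$ over all nonzero compactly supported smooth spinors.

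\begin{corollary}
If $g=1$ or $\delta^2>A$, then $\lambda_*\ge\min\{\pi\delta/A,\ 2\sqrt{\pi/A}\}$.
\end{corollary}

\begin{proof}
Fix $\varphi$, a number $d<\delta$, and a spin-cut with cut-diameter greater than $d$. By completeness, some compact set contains both the support of $\varphi$ and the $d$-neighborhood of the cut. Choose a metric on $\overline M$ which agrees with the given one on this set and has area at most $A+\ep$. Then $\delta(\overline M)\ge d$. For $d$ close to $\delta$ and small $\ep$, Theorem~\ref{torus} or Theorem~\ref{genus} applies to $\overline M$ and bounds $\|D\varphi\|/\|\varphi\|$ from below. Let $d\to\delta$ and $\ep\to0$.
\end{proof}

\appendix
\section{Two lemmata about integrals}

We use the notation of Section~\ref{barriers}.

\begin{lemma}\label{A1}
For all $\ell>0$ and $0<c<\pi$,
\[
c\ell+I_1(c)\ge\pi\min\{\ell,4\},\qquad c^2\ell+I_2(c)\ge F(\ell).
\]
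\end{lemma}

\begin{proof}
Substitute $a=2\pi(1+\sin x)$, so that $L=2\pi\cos x$. Put $\cos x_0=c/\pi$. Then
\[
I_1(c)=2\pi\int_{-x_0}^{x_0}\sqrt{\cos x\,(\cos x-\cos x_0)}\,dx .
\]
Put $\sin(x/2)=k\sin\phi$, where $2k^2=1-c/\pi<1$. We obtain
\[
I_1(c)=2\sqrt2\,(\pi-c)\int_{-\pi/2}^{\pi/2}\cos^2\phi\,\sqrt{\frac{1-2k^2\sin^2\phi}{1-k^2\sin^2\phi}}\,d\phi .
\]
The integrand decreases in $k$. Replacing $k^2$ by $1/2$ and putting $y=\sin\phi$ gives
\[
I_1(c)\ge4(\pi-c)\int_{-1}^1\frac{1-y^2}{\sqrt{2-y^2}}\,dy=4(\pi-c).
\]
This implies the first inequality.

For the second put $k^2=1-c^2/\pi^2$ and $\sin x=k\sin\phi$. Then
\[
I_2(c)=2\pi\int_{-x_0}^{x_0}\sqrt{\cos^2x-\cos^2x_0}\,dx=4\pi\bigl(\bE(k)-(1-k^2)\bK(k)\bigr).
\]
So the derivative of $c^2\ell+I_2(c)$ with respect to $k^2$ is $2\pi\bK(k)-\pi^2\ell$. Since $\bK$ increases from $\pi/2$ to $\infty$, the minimum over $0\le k<1$ lies at $k=0$ if $\ell\le1$, and at $\bK(k)=\pi\ell/2$ otherwise. Its value is $F(\ell)$.
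\end{proof}

\begin{lemma}\label{A2}
Let $n=1$, $3.14\le d\le4$, $0<e\le\pi d/4$ and $0<c\le2e/(d-0.48)$. Then $c<0.6\pi$, $\alpha<e$, and
\[
e-G_+(e)\le c\,(d/2-0.48).
\]
\end{lemma}

\begin{proof}
First, $c\le\pi d/(2d-0.96)<0.6\pi$. Substitute $a=2\pi(1-\cos\vartheta)$, so that $L=2\pi\sin\vartheta$ and $da=L\,d\vartheta$. Let $\vartheta_0$ and $\vartheta_1$ correspond to $\alpha$ and $e$. Then $\sin\vartheta_0=c/\pi<0.6$. Hence
\[
\alpha/c=2\tan(\vartheta_0/2)<2/3<e/c,
\]
so $\alpha<e$. Moreover $\cos\vartheta_1\ge1-d/8\ge1/2$.

Put $x=\sin\vartheta_0/\sin\vartheta$, so that $w=\sqrt{1-x}$. From $1-\xi_+=(1-w)(3+w)/4$ and $L=2c/x$ we get
\[
(1-\xi_+)\,da=c\Bigl(1+\frac x{2(1+w)^2}\Bigr)d\vartheta .
\]
Since $w\ge w^2$, we have $(1+w)^2\ge4-3x$. Therefore
\[
\frac{e-G_+(e)}c\le\Bigl(2\tan\frac{\vartheta_0}2-\vartheta_0\Bigr)+\vartheta_1+\int_{\vartheta_0}^{\vartheta_1}\frac{x\,d\vartheta}{2(4-3x)} .
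\]
The bracket is at most $2/3-\arcsin0.6<0.024$. Let $x_1=\sin\vartheta_0/\sin\vartheta_1$. As $d\vartheta=-\sin\vartheta_0\,dx/(x^2\cos\vartheta)$, the integral is at most
\[
\frac{\sin\vartheta_0}{\cos\vartheta_1}\int_{x_1}^1\frac{dx}{2x(4-3x)}=\frac{\tan\vartheta_1}8\;x_1\log\frac{4-3x_1}{x_1}.
\]
The inequality $\log y\le y/5+\log5-1$ shows that
\[
x_1\log\frac{4-3x_1}{x_1}\le0.8+(\log5-1.6)\,x_1<0.81 .
\]
It thus suffices to prove that $\vartheta=\arccos(1-d/8)$ satisfies
\[
0.024+\vartheta+0.102\tan\vartheta\le d/2-0.48 .
\]
For $d=3.14$ we have $\vartheta<0.918$ and $\tan\vartheta<1.308$. The left hand side is then less than $1.076$, and the right hand side is $1.09$. For $3.14\le d\le4$ the derivative of the left hand side with respect to $d$ is
\[
\frac{1+0.102/\cos^2\vartheta}{8\sin\vartheta}<\frac{1.408}6<\frac12 .\qedhere
\]
\end{proof}

\end{document}
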